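\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}

\begin{document}

\title[Optimal regularity for parabolic Monge-Amp\`ere equations]{Optimal $C^{1,\al}$ regularity for parabolic Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daskalopoulos and Savin proved that convex viscosity solutions of
$$u_t=b(x,t)\,(\det D^2u)^p,\qquad 0<p<\tfrac1{n-2},$$
are $C^{1,\al}$ at positive times inside compact sections, for some small $\al$. We show that the best exponent is $\frac{1-(n-2)p}{np-1}$ when $p>\frac1{n-1}$ and $b$ is continuous or has small oscillation. This covers the flow by the $p$-th power of the Gauss curvature. For $p\le\frac1{n-1}$ and H\"older continuous $b$ we prove a $C^{1,1}$ estimate, and for measurable $b$ we give an explicit exponent. At the critical power $p=\frac1{n-2}$ we construct solutions that belong to no class $C^{1,\al}$.
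\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the best interior regularity that can be expected of viscosity solutions to
\begin{equation}\label{pma}
u_t=b(x,t)\,(\det D^2u)^p,\qquad 0<\la\le b\le\La,
\end{equation}
in dimension $n\ge2$, with $p>0$. Solutions are always convex in $x$ and nondecreasing in $t$. When $n=2$ we read $\frac1{n-2}$ as $\infty$.

The main example is the motion of a convex hypersurface in $\R^{n+1}$ with normal speed $K^p$, where $K$ is the Gauss curvature. For a graph this reads
\begin{equation}\label{gcf}
u_t=G(\nabla u)\,(\det D^2u)^p
\end{equation}
with $G(q)=(1+|q|^2)^{-\frac{(n+2)p-1}2}$. The flow with $p=1$ goes back to Firey \cite{F}, and Tso \cite{T} solved it for smooth uniformly convex data.

For data that are merely convex, the regularity depends on $p$. Andrews \cite{An2} proved instant smoothness for $p\le1/n$. For $p>1/n$ flat sides persist \cite{H,An2}, and in the nondegenerate case the solution leaves a flat side like the power $1+\frac p{np-1}$ of the distance. That case has been analyzed by Daskalopoulos and Hamilton \cite{DH}, Daskalopoulos and Lee \cite{DL}, Kim, Lee and Rhee \cite{KLR}, and in all dimensions by Huang, Wang and Zhou \cite{HWZ1,HWZ2}. For surfaces in $\R^3$, $C^{1,1}$ estimates were obtained in \cite{An1} for $p=1$ and in \cite{KLR} for $\frac12<p\le1$.

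The closest earlier work, and our starting point, is that of Daskalopoulos and Savin \cite{DS}, which allows arbitrary convex data and measurable $b$. They showed that, inside a compactly included section, $u(\cdot,t)$ is $C^{1,\al}$ for some $\al(n,p,\la,\La)>0$ if $p<\frac1{n-2}$. If $p=\frac1{n-2}$ the gradient has a modulus of continuity $|\log r|^{-\al}$, and if $p>\frac1{n-2}$ angles may persist. They also showed that, for every $p$, $C^{1,\beta}$ initial data give $C^{1,\al(\beta)}$ solutions. Their exponents come from an iteration and are not explicit. As far as we know, the best exponent for $\frac1{n-1}<p<\frac1{n-2}$ has not been determined, even for $b\equiv1$.

We determine it here. Set
$$\ka:=\max\Big\{0,\,n-1-\frac1p\Big\},\qquad \al_p:=\frac{1-\ka}{1+\ka},\qquad \sigma:=\frac1{1-(n-2)p},$$
the last one for $p<\frac1{n-2}$ only. Thus
$$\al_p=1\quad\mbox{if } p\le\frac1{n-1},\qquad \al_p=\frac{1-(n-2)p}{np-1}\quad\mbox{if }p\ge\frac1{n-1}.$$
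Let $\Omega\subset B_1$ be open and convex, and let $u\in C(\overline\Omega\times[0,T])$ satisfy
\begin{equation}\label{hyp}
u\ge0\quad\mbox{on }\partial\Omega\times[0,T],\qquad |\nabla u|\le L\quad\mbox{in }\{u<0\}.
\end{equation}
Any section that is compactly included in the domain at a positive time can be put in this form: subtract a linear function, shrink the domain and the time interval, and rescale. For $0<\tau<1$ we write $S_\tau(t):=\{x:\ u(x,t)\le-\tau\}$.

\begin{thm}\label{main}
Let $u$ be a viscosity solution of \eqref{pma} satisfying \eqref{hyp}, with $0<p<\frac1{n-2}$ and $T\le1$. The estimate
\begin{equation}\label{est}
|\nabla u(x,t)-\nabla u(y,t)|\le C\Big(\frac{|x-y|}{t^\sigma}\Big)^{\al},\qquad x,y\in S_\tau(t),\quad 0<t\le T,
\end{equation}
holds in each of the following cases.

a) $b$ is measurable, $0<\al\le\al_p$, and
\begin{equation}\label{cond}
\frac{\al}{1+\al}<\frac1{(2+\ka)\,8^{\ka/2}}\Big(\frac\la\La\Big)^{\frac1{2p}}.
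\end{equation}
In particular one can take $\al=\min\{\al_p,\frac19(\la/\La)^{1/(2p)}\}$.

b) $p>\frac1{n-1}$, $\al=\al_p$, and $b$ is either continuous on $\overline\Omega\times[0,T]$, or measurable with $\La/\la\le e^{((n-1)p-1)/4}$.

c) $p\le\frac1{n-1}$, $\al=1$, and $b$ is continuous, and H\"older continuous in $x$ uniformly in $t$.

The constant $C$ depends on $n,p,\la,\La,L,\tau,\al$, and on the modulus of continuity of $b$ in $x$ when continuity is assumed.
\end{thm}

The exponents $\al_p$ and $\sigma$ are optimal, both for $b\equiv1$ and for the flow by $K^p$. For $\frac1{n-1}<p<\frac1{n-2}$, every modulus $o(r^{\al_p})$ is violated by some solution during a whole time interval (Theorem \ref{thm-ex}). Since $\al_p<\frac p{np-1}$ in this range, nondegenerate flat sides are not the worst case. For $p\ge\frac1{n+2}$ the number $\sigma$ cannot be lowered (Proposition \ref{prop-time}).

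At $p=\frac1{n-2}$ the same construction violates every modulus $o(1/|\log r|)$. So the logarithm in \cite[Theorem 8.2]{DS} cannot be replaced by a power. In particular, convex graphs moving by the classical Gauss curvature flow in $\R^4$ need not become $C^{1,\al}$ for any $\al>0$, even if their sections are compact.

We obtain three further results. Closed convex hypersurfaces moving by $K^p$, $p<\frac1{n-2}$, are $C^{1,\al_p}$ at positive times (Corollary \ref{cor-gcf}). We claim this as new only for $p>\frac1{n-1}$; see \cite{An1,An2,KLR} for curvature bounds at smaller powers. For every $p>0$, $C^{1,\al}$ regularity of the initial data is preserved with no loss in the exponent when \eqref{cond} holds (Theorem \ref{thm-prop}). Finally, Caffarelli's elliptic estimate \cite{C} holds with an explicit exponent that does not depend on the dimension (Corollary \ref{cor-ell}).

Some questions remain open. For measurable $b$ the exponent must deteriorate as $\La/\la\to\infty$, by Wang's examples \cite{W}, but we do not claim that the rate in \eqref{cond} is sharp. We prove no new smoothing estimate at the critical power. Also, our constants involve the Lipschitz bound $L$, whereas those of \cite{DS} are expressed through the section at the final time.

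As in \cite[Section 6]{DS}, we measure regularity by comparing the opening of an angle below the graph with its distance from the graph. Instead of following such angles backward in time, we apply the maximum principle once, to the quotient of these two quantities. The argument is a finite difference version of Pogorelov's estimate \cite{P}, written with the partial Legendre transform. Maximum principles at several points are a classical tool \cite{IL}. For Monge-Amp\`ere equations they were applied to second differences by Caffarelli and by Kolesnikov (see \cite{K}). Recently Hung, Liu and Trudinger \cite{HLT} used three collinear points to bound the Hessian of strictly convex solutions of the elliptic equation with Dini data. Our auxiliary function is different. It is built to compensate for the fact that $(\det)^p$, acting on matrices of size $n-1$, is not concave when $p>\frac1{n-1}$.

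Section 2 contains the definitions and the facts we need about the partial Legendre transform. The examples are constructed in Section 3. Section 4 is devoted to the maximum principle for angles. We apply it to measurable coefficients in Section 5 and to continuous ones in Section 6.

\section{Preliminaries}

Points of $\R^n$ are written $x=(x',x_n)$. Unless stated otherwise, $\nabla$ and $D^2$ act on $x$. If $M$ is a symmetric matrix of size $n-1$, then $M\oplus0$ is the matrix of size $n$ obtained by adding a zero last row and column. For $v\in\R^n$,
\begin{equation}\label{det}
\det(M\oplus0+v\otimes v)=v_n^2\det M.
\end{equation}

\begin{defn}
Let $b^-\le b^+$ be positive continuous functions on an open subset of $\R^n\times(0,T)$. A continuous function $u$ is a subsolution there if $\varphi_t\le b^+(\det D^2\varphi)^p$ at every point where a $C^2$ function $\varphi$ touches $u$ locally from above. It is a supersolution if $\varphi_t\ge b^-(\det D^2\varphi)^p$ at every point where $\varphi$ touches $u$ locally from below and $D^2\varphi>0$.
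\end{defn}

For measurable $b$, equation \eqref{pma} is understood as in \cite{DS}, with $b^-=\la$ and $b^+=\La$. For continuous $b$ we take $b^\pm=b$. For \eqref{gcf} the coefficient is $G(\nabla\varphi)$.

We use the following standard facts from \cite[Appendix]{CIL}. The inf-convolutions of a uniformly continuous function are semiconcave and converge to it uniformly. At a point of twice differentiability, their second order jet is a subjet of the original function at a nearby point. The symmetric statements hold for sup-convolutions. Semiconcave functions are twice differentiable almost everywhere, and they satisfy:

\smallskip
{\bf Jensen's lemma.} {\it Let $\Phi$ be semiconcave near a local minimum point $P$, and let $\mathcal N$ be a null set. There are points $P_k\to P$ outside $\mathcal N$ at which $\Phi$ is twice differentiable, the full gradient tends to $0$, and the full Hessian is at least $-o(1)I$.}
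\smallskip

Next we normalize \eqref{hyp}. Dividing $u$ by $L$ multiplies $b$ by $L^{np-1}$ and leaves $\La/\la$ unchanged, so we may take $L=1$. We then replace $u$ by
$$\min_{y\in\overline\Omega}\,\{u(y,t)+|x-y|\},\qquad x\in\R^n.$$
If $u(y,t)<0$, the subgradients at $y$ have length at most $1$, and $u(\cdot,t)<0$ in the open ball of radius $|u(y,t)|$ around $y$. Hence the replacement changes neither the set $\{u<0\}$ nor the values of $u$ there. So, in the rest of this section and in the proofs of our estimates, we assume:
\begin{equation}\label{norm}
\begin{gathered}
u\mbox{ is uniformly continuous on }\R^n\times[0,T],\mbox{ convex and $1$-Lipschitz in }x,\\
u\ge-1,\qquad \{u(\cdot,t)<0\}\subset B_1 .
\end{gathered}
\end{equation}
The equation will be used only in $\{u<0,\ 0<t<T\}$.

For $\xi\in\R$ define
$$U(x',\xi,t):=\min_{|z|\le2}\{u(x',z,t)-\xi z\},\qquad h(x,\xi,t):=u(x,t)-\xi x_n-U(x',\xi,t).$$
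The function $U$ is uniformly continuous, convex in $x'$ and concave in $\xi$. For $|x_n|<2$ we have $h\ge0$ and
\begin{equation}\label{inv}
u(x,t)=\max_{\xi\in\R}\{U(x',\xi,t)+\xi x_n\}.
\end{equation}
Thus $h$ is the height of the graph at $x$ above its supporting line of slope $\xi$ in the $e_n$ direction. The first lemma transfers the subsolution property to $U$.

\begin{lem}\label{lem-U}
Let a $C^2$ function $\phi$ touch $U$ from above at $(x_0',\xi_0,t_0)$, $0<t_0<T$, with $\phi_{\xi\xi}<0$ there. Put $x_0:=(x_0',-\phi_\xi(x_0',\xi_0,t_0))$ and assume $u(x_0,t_0)<0$. Then, at the touching point,
$$\phi_t\le b^+(x_0,t_0)\Big(\frac{\det D^2_{x'}\phi}{|\phi_{\xi\xi}|}\Big)^p .$$
\end{lem}

\begin{proof}
After an arbitrarily small increase of its Hessian, we may assume that $\phi$ is a quadratic polynomial and that the touching is strict. Then
$$\varphi(x,t):=\max_\xi\{\phi(x',\xi,t)+\xi x_n\}$$
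is a quadratic polynomial, and at $(x_0,t_0)$ the maximum is attained at $\xi_0$. It follows that at $(x_0,t_0)$ the concave function of $\xi$ in \eqref{inv} has a strict local maximum at $\xi_0$. By concavity and continuity, its maximum points stay close to $\xi_0$ when $(x,t)$ is close to $(x_0,t_0)$. Hence $\varphi$ touches $u$ from above at $(x_0,t_0)$. There we have
$$\varphi_t=\phi_t,\qquad D^2\varphi=D^2_{x'}\phi\oplus0+\frac{v\otimes v}{|\phi_{\xi\xi}|},\qquad v=(\nabla_{x'}\phi_\xi,1),$$
and we conclude by \eqref{det}.
\end{proof}

The second lemma converts a bound on angles into regularity; compare \cite[Lemma 7.2]{DS}.

\begin{lem}\label{lem-reg}
Let $0<\al\le1$, $N\ge1$, and fix $t$. Assume that
\begin{equation}\label{angle}
(\xi_1-\xi_2)^{1+1/\al}\le N\max_{i=1,2}h(x,\xi_i,t)\qquad\mbox{for } x\in S_\tau(t),\ -2\le\xi_2\le\xi_1\le2.
\end{equation}
Then $\partial_nu(x,t)$ exists for $x\in S_\tau(t)$. Moreover, for $|s|\le1$, each slope $\xi$ of a supporting line in the $e_n$ direction at $x+se_n$ satisfies
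$$|\xi-\partial_nu(x,t)|\le(N|s|)^\al.$$
If \eqref{angle} holds for every choice of the direction $e_n$, then
$$|\nabla u(x,t)-\nabla u(y,t)|\le4(N|x-y|)^\al\qquad\mbox{for }x,y\in S_\tau(t).$$
\end{lem}

\begin{proof}
Let $\xi_0$ be a supporting slope at $x$. Then $h(x,\xi_0,t)=0$ and
$$h(x,\xi,t)=u(x,t)-u(x+se_n,t)+\xi s\le(\xi-\xi_0)s .$$
So $|\xi-\xi_0|^{1/\al}\le N|s|$, and the case $s=0$ shows that $\xi_0$ is unique.

If this holds in all directions, then $u(\cdot,t)$ is differentiable at the points of $S_\tau(t)$. Let $r=|x-y|\le\frac12$. The difference between $u(\cdot,t)$ and its tangent plane at $x$ is convex and lies between $0$ and $N^\al(2r)^{1+\al}$ in $B_r(y)$. Its gradient at $y$ therefore has length at most $4(Nr)^\al$. For $r>\frac12$ we use $|\nabla u|\le1$.
\end{proof}

\section{Slow separation from the initial data}

The examples of this section show that the exponents in \eqref{est} cannot be improved. We work with \eqref{gcf}, where $G$ is any continuous function with $0<G\le1$. This includes $b\equiv1$, and the flow by $K^p$ for $p\ge\frac1{n+2}$. Put
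$$\omega_p(r):=r^{\al_p}\quad\mbox{if }p<\frac1{n-2},\qquad \omega_p(r):=\frac1{|\log r|}\quad\mbox{if }p=\frac1{n-2}.$$

\begin{thm}\label{thm-ex}
Let $\frac1{n-1}<p\le\frac1{n-2}$ and $T=2^{-np-1}$. Let $\omega_0$ be a positive function with $\omega_0(r)=o(\omega_p(r))$ as $r\to0^+$. There is a solution of \eqref{gcf} in $\R^n\times[0,T]$, with $u(x,0)\to\infty$ as $|x|\to\infty$, such that
$$u(x,t)=f(|x_n|)\qquad\mbox{for }|x'|\le\tfrac12,\quad0\le t\le T,$$
where $f\in C^1$, $f'(0)=0$ and $\limsup_{r\to0^+}f'(r)/\omega_0(r)=\infty$.
\end{thm}

\begin{prop}\label{prop-time}
Let $\frac1{n+2}\le p<\frac1{n-2}$. There is a solution of \eqref{gcf} with $u(x,0)=\max\{|x_n|,|x'|-1\}$ and $u(0,t)\le Ct^\sigma$ for all small $t$.
\end{prop}

This solution lies above $|x_n|$. By convexity, the values of $\partial_nu$ at the points $\pm2Ct^\sigma e_n$ differ by at least $1$. So \eqref{est} fails, whatever $\al$ is, if $\sigma$ is replaced by a smaller number.

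Both results rest on barriers whose form is suggested by \cite[Proposition 4.8]{DS}, and on the following version of Perron's method.

\begin{lem}\label{lem-perron}
Let $V\in C(\R^n\times[0,T])$ be a supersolution of $V_t=(\det D^2V)^p$ which is nondecreasing in $t$, with $V(\cdot,0)$ convex. Then \eqref{gcf} has a solution with $V(x,0)\le u(x,t)\le V(x,t)$.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the family of continuous subsolutions $w$ of \eqref{gcf} that are convex in $x$ and satisfy $V(\cdot,0)\le w\le V$. It contains $V(\cdot,0)$. Its supremum $u$ is convex in $x$. It is also nondecreasing in $t$, because $\mathcal S$ is invariant under $w\mapsto w(x,(t-s)^+)$ for $s>0$. Indeed, a function that touches the shifted function from above at a time $t\le s$ has $\varphi_t\le0$ and $D^2\varphi\ge0$.

The members of $\mathcal S$ are locally uniformly bounded, hence locally uniformly Lipschitz in $x$. Given $a>0$, compare $w$ in $B_1(x_0)\times[s,T)$ with the strict classical supersolution
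$$w(x_0,s)+a+N|x-x_0|^2+2(2N)^{np}(t-s).$$
Here $N$ is large, depending only on $a$ and on local bounds for $V$. We get $w(x_0,t)\le w(x_0,s)+a+C(a)(t-s)$ for $t\ge s$. The same inequality holds for $u$, so $u$ is continuous. As a continuous supremum of subsolutions, $u$ is a subsolution \cite[Lemma 4.2]{CIL}.

Suppose that $\varphi$ touches $u$ from below at $X_0=(x_0,t_0)$, with $D^2\varphi>0$ and $\varphi_t<G(\nabla\varphi)(\det D^2\varphi)^p$ there. Since $G\le1$ and $V$ is a supersolution, $u(X_0)<V(X_0)$. For small $r$, the function $\varphi+r^4/2-|X-X_0|^4$ is a subsolution in $\{|X-X_0|<r\}$, is convex in $x$, and lies below $V$. It lies below $u$ near the boundary of this ball. Its maximum with $u$, extended by $u$ outside the ball, belongs to $\mathcal S$ and exceeds $u$ at $X_0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ex}]
Write $\al=\al_p\in[0,1)$. Choose $r_k\to0$ with $r_k\le\frac14$ and $\omega_0(r_k)\le4^{-k}\omega_p(r_k)$, and set
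$$\omega(s):=s+\sum_{k\ge1}2^{-k}\omega_p(r_k)\frac s{s+r_k},\qquad f(r):=\int_0^r\omega(s)\,ds .$$
The function $\omega$ is continuous, concave, increasing, and smooth for $s>0$. It satisfies $\omega(0)=0$ and $\omega(r_k)\ge2^{k-1}\omega_0(r_k)$. Since $\int_0^1s^{-\al}(s+r_k)^{-1}ds\le C/\omega_p(r_k)$, the function $\omega(s)s^{-1-\al}$ is integrable at $0$. It is not integrable at infinity. So we can define $\chi:\R\to[0,\infty)$ by
$$\chi(r)=0\quad\mbox{for }r\le0,\qquad\int_0^{\chi(r)}\frac{\omega(s)}{s^{1+\al}}\,ds=r\quad\mbox{for }r>0 .$$
For $r>0$ we have
$$\chi'=\frac{\chi^{1+\al}}{\omega(\chi)},\qquad \frac{\chi\chi''}{(\chi')^2}=1+\al-\frac{\chi\,\omega'(\chi)}{\omega(\chi)}\in[0,2],$$
so $\chi$ is convex and nondecreasing on $\R$. Let
$$F(r,z):=f\big(\sqrt{\chi(r)^2+z^2}\big),\qquad V(x,t):=F(|x'|-1+2^{np}t,\ x_n).$$
Then $V$ is convex in $x$, nondecreasing in $t$, and tends to infinity with $|x|$. It equals $f(|x_n|)$ for $|x'|\le\frac12$ and $t\le T$. By Lemma \ref{lem-perron}, it suffices to show that $V$ is a supersolution.

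Consider first a point where $r=|x'|-1+2^{np}t>0$, so that $|x'|>\frac12$. Put $R=\sqrt{\chi^2+z^2}$ and $k=\omega(R)/R$. Concavity of $\omega$ gives $\omega'(R)\le k\le\omega(\chi)/\chi$. Hence
$$F_r=k\chi\chi',\qquad F_{zz}\le k,\qquad F_{rr}\le k(\chi')^2+k\chi\chi''\le3k(\chi')^2,\qquad k\chi'\le\chi^\al .$$
Since $\al(1+\ka)=1-\ka$, we find
$$\det D^2F\le3(k\chi')^{1-\ka}(k\chi')^{1+\ka}\le3F_r^{1-\ka}.$$
Using $n-1-\ka=1/p$, we conclude that
$$\det D^2V=\Big(\frac{F_r}{|x'|}\Big)^{n-2}\det D^2F\le2^nF_r^{1/p}=V_t^{1/p}.$$

Now consider a point where $r\le0$. As $0\le F_r\le\chi^{1+\al}$, the gradient $\nabla_{x'}V$ exists and vanishes there. Also, $V$ is constant on a segment orthogonal to $e_n$ that starts at this point. So no function with $D^2\varphi>0$ touches $V$ from below there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-time}]
The function $u_0=\max\{|x_n|,|x'|-1\}$ is convex and $1$-Lipschitz. Let
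$$V(x,t):=\inf_{y\in\R^n,\ a>0}\Big\{u_0(y)+a+\frac{|x-y|^2}{4a}+\frac t{(2a)^{np}}\Big\}.$$
Then $V$ is $1$-Lipschitz in $x$, concave and nondecreasing in $t$, and $u_0\le V\le u_0+Ct^{1/(np+1)}$. So $V$ is continuous, and it is a supersolution because it is an infimum of solutions. Lemma \ref{lem-perron} gives a solution $u$ with initial data $u_0$.

In $\{|x'|<1,\ |x_n|<1\}$ put $d=1-|x'|^2$ and, for $s>0$,
$$\chi:=N(t+s)^\sigma d^{-np\sigma},\qquad R:=\sqrt{\chi^2+x_n^2}.$$
The function $R$ is convex in $x$, and
$$D^2R=\frac\chi R\,D^2_{x'}\chi\oplus0+\frac{v\otimes v}{R^3},\qquad v=(x_n\nabla_{x'}\chi,-\chi).$$
From \eqref{det}, the bound $\det D^2_{x'}\chi\le C\chi^{n-1}d^{-n}$, and $(n+2)p\ge1$, we get
$$(\det D^2R)^p\le C\,\frac\chi R\,\chi^{(n-2)p}d^{-np}=CN^{-1/\sigma}\frac{\chi^2}{R\,(t+s)}=\frac C\sigma N^{-1/\sigma}R_t .$$
Thus $2R$ is a strict classical supersolution if $N=N(n,p)$ is large. It lies above $u$ at $t=0$, and it tends to infinity as $|x'|\to1$. By continuity, $u\le2\le2R$ on $\{|x_n|=1\}$ during a short time interval independent of $s$. So $u\le2R$ during that interval. Letting $s\to0$ gives $u(0,t)\le2Nt^\sigma$.
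\end{proof}

\section{The geometry of extremal angles}

This section contains the main step, Proposition \ref{key}. It describes an angle whose opening is as large as possible compared with its distance from the graph. Here $p>0$ is arbitrary, $u$ satisfies \eqref{norm}, and $\la\le b^-\le b^+\le\La$.

Let $\psi$ be continuous on $[0,4]$, and smooth and positive on $(0,4]$. We assume that, for some constant $C$,
\begin{equation}\label{psi}
\psi(\ell)\le C\ell^2,\qquad 2\le m:=\frac{\ell\psi'}{\psi}\le C,\qquad \mu:=(2+\ka)\frac{\psi\psi''}{(\psi')^2}-1\ge0,
\end{equation}
and we define
\begin{equation}\label{Q}
Q=Q(\ell):=\frac{m^2}{(2+\ka)^2\,8^{\ka}}\,\big(1+\min\{2\ka,\mu\}\big).
\end{equation}
Let $g:[0,T]\to[0,1]$ be continuous, and smooth and positive in $(0,T)$. Fix $\tau,\delta\in(0,1)$. On the compact set
$$\mathcal D:=\{(x,\xi_1,\xi_2,t):\ |x|\le1,\ -2\le\xi_2\le\xi_1\le2,\ 0\le t\le T\}$$
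consider the functions
$$\ell:=\xi_1-\xi_2,\qquad h_i:=h(x,\xi_i,t)+\delta,\qquad\eta:=\frac\tau4|x'|^2-\frac\tau2-u(x,t).$$
Note that $\eta\le1$, that $\eta\ge\tau/2$ on $S_\tau(t)$, and that $\eta>0$ implies $u<-\tau/4$. The quantity to be maximized is
$$W:=\frac{\psi(\ell)\,g(t)\,\eta}{H(h_1,h_2)},\qquad H(h_1,h_2):=(h_1^\gamma+h_2^\gamma)^{1/\gamma},\qquad\gamma:=\frac{1+\ka}{2+\ka}.$$

\begin{prop}\label{key}
There are positive constants $C_1$ and $\eps_0$, depending only on $n,p,\la,\tau,\psi$, with the following property. Assume that $\max_{\mathcal D}W=1/\eps$ with $0<\eps\le\eps_0$. Assume also that at every maximum point we have $0<t<T$ and
$$\Gamma:=(1-\rho)\,b^-(x,t)-Q^{-p}\max_{|y-x|\le\rho}b^+(y,t)>0,\qquad\mbox{where }\rho:=C_1\eps\,g(t)\,\ell .$$
Then at some maximum point $g'(t)>0$ and
\begin{equation}\label{keyineq}
\Gamma\,\ell^{2p}\le C_1\big(\eps\,\psi(\ell)\,g(t)\big)^{1-(n-2)p}\ \frac{g'(t)}{g(t)} .
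\end{equation}
If $p=\frac1{n-1}$, then \eqref{keyineq} also holds with $\Gamma$ replaced by $1$.
\end{prop}

We will take $\eps_0$ so small that $\rho\le\tau/8$. The ball in the definition of $\Gamma$ then lies in $\{u(\cdot,t)<0\}$.

We first record the algebraic properties of $H$. Let $H_i,H_{ij}$ be its partial derivatives, and set
$$w_i:=(h_i/H)^\gamma,\qquad\Theta:=H_1+H_2,\qquad\theta_i:=H_i/\Theta .$$
Then $w_1+w_2=\theta_1+\theta_2=1$. Differentiation gives
\begin{equation}\label{H}
\begin{gathered}
H_i=w_i^{-\frac1{1+\ka}}\ge1,\qquad H_ih_i=w_iH,\\
(H_{ij})=-\frac{Hw_1w_2}{2+\ka}\ v\otimes v,\qquad v=\Big(\frac1{h_1},-\frac1{h_2}\Big).
\end{gathered}
\end{equation}
Define
$$J:=\frac{\ell^2\,\Theta\,\theta_1^2\theta_2^2}{(2+\ka)Hw_1w_2},\qquad J_i:=\frac{m^2H}{(2+\ka)\,\ell^2H_i}\Big(\frac1{w_i}+\mu\Big).$$
At a maximum point of $W$, these numbers will bound from below the convexity of $u$ in $x_n$ and the concavity of $U$ in $\xi$. The value of $\gamma$ was chosen to produce the power $\theta_i^{-\ka}$ in the next lemma.

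\begin{lem}\label{lem-alg}
We have $JJ_i\ge Q\,\theta_i^{-\ka}$ for $i=1,2$, and $J\ge c(\ka)\,\ell^2\Theta^\ka/H$.
\end{lem}

\begin{proof}
Let $Z:=\theta_1^{1+\ka}+\theta_2^{1+\ka}$, so that $2^{-\ka}\le Z\le1$. From $w_i=(\Theta\theta_i)^{-1-\ka}$ and $w_1+w_2=1$ we obtain
$$Z=(\Theta\theta_1\theta_2)^{1+\ka},\qquad w_1=\theta_2^{1+\ka}/Z,\qquad w_2=\theta_1^{1+\ka}/Z .$$
In particular $\Theta\theta_1\theta_2\ge\frac12$. The second claim follows from
$$J=\frac{\ell^2\Theta^\ka}{(2+\ka)H}\,(\Theta\theta_1\theta_2)^{3+\ka}.$$
For the first claim we may take $i=1$, by symmetry. Then
$$\theta_1^\ka JJ_1=\frac{m^2}{(2+\ka)^2}\big(Z^3\theta_2^{-2\ka}+\mu Z^2\theta_2^{1-\ka}\big)\ge\frac{m^2}{(2+\ka)^2\,8^\ka}\big(\theta_2^{-2\ka}+\mu\theta_2\big).$$
Since $\theta_2^{-2\ka}\ge1+2\ka(1-\theta_2)$, the last bracket is at least $1+\min\{2\ka,\mu\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
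{\it Step 1: regularization.} At a maximum point $\ell>0$ and $\eta>0$, hence $u<-\tau/4$ and $|x|<1$. If $|\xi_i|=2$, then taking $z=x_n\pm1$ in the definition of $U$ gives $h_i\ge1$, and so $W\le\psi(4)$. This is excluded when $\eps_0$ is small. All maximum points are therefore interior to $\mathcal D$.

Let $u^\nu$ be the inf-convolution of $u$ in $(x,t)$, and $U^\nu$ the sup-convolution of $U$ in $(x',\xi,t)$, with parameter $\nu\to0$. Then $u^\nu\ge-1$ is $1$-Lipschitz in $x$, and $U^\nu$ is convex in $x'$. Define $h_i$, $\eta$ and $W^\nu$ with $u^\nu,U^\nu$ in place of $u,U$. Because $\delta>0$, we have $W^\nu\to W$ uniformly. Along a subsequence, $W^\nu$ attains its maximum $1/\eps_\nu$ at points $P_\nu$ that converge to a maximum point $P_0$ of $W$, and $\eps_\nu\to\eps$. The function
$$\Phi:=H(h_1,h_2)-E\,\eta,\qquad E:=\eps_\nu\,\psi(\ell)\,g(t),$$
is nonnegative and vanishes at $P_\nu$.

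Near $P_\nu$, $\Phi$ is a smooth function of the variables and of the three Lipschitz semiconcave functions
$$u^\nu(x,t),\qquad -U^\nu(x',\xi_1,t),\qquad -U^\nu(x',\xi_2,t),$$
and it has a positive derivative with respect to each of these three. So $\Phi$ is semiconcave. Apply Jensen's lemma, choosing points at which all three functions are twice differentiable. Their Hessians are bounded above, and a combination of them with coefficients bounded away from $0$ and $\infty$ is bounded below. Hence, for fixed $\nu$, their first and second derivatives converge along a subsequence.

We call these limits the derivatives at $P_\nu$, and we drop the superscript $\nu$. With this convention the chain rule holds, the full gradient of $\Phi$ vanishes, and its full Hessian is nonnegative. We write $U^i$ for $U$ at $(x',\xi_i,t)$, and $A_i:=D^2_{x'}U^i\ge0$.

The supersolution inequality for $u$ and Lemma \ref{lem-U} for $U^i$ pass to these limits, provided that $D^2u>0$, that $U^i_{\xi\xi}<0$, and that $u<0$ at the points involved. We check these conditions below. The coefficients $b^\pm$ are then evaluated at points displaced by $o(1)$ as $\nu\to0$.

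In Steps 2--4, $\rho$ and $\Gamma$ denote the values at $P_0$. Everything else is evaluated at $P_\nu$, with $\nu$ small. There
\begin{equation}\label{small}
H=E\eta\le E,\qquad E/\ell\le C\eps g\ell .
\end{equation}
By choosing $C_1$ large, and then $\eps_0$ small, we make $E/\ell$ as small a fraction of $\rho$ as we need, and $\rho\le\tau/8$.

\smallskip
{\it Step 2: variation of the slopes.} The equation $\Phi_{\xi_i}=0$ gives
$$H_i\,|x_n+U^i_\xi|=\frac{mH}\ell .$$
By \eqref{small} and $H_i\ge1$, the point $(x',-U^i_\xi)$ is within $\rho/2$ of $x$. By \eqref{H}, with $j\ne i$,
$$-H_{ii}\,(x_n+U^i_\xi)^2=\frac{m^2H}{(2+\ka)\ell^2}\,\frac{w_j}{w_i}.$$
The inequality $\Phi_{\xi_i\xi_i}\ge0$ now reads
$$-H_iU^i_{\xi\xi}\ge H\frac{\psi''}\psi+\frac{m^2H}{(2+\ka)\ell^2}\,\frac{w_j}{w_i}=\frac{m^2H}{(2+\ka)\ell^2}\Big(\mu+\frac1{w_i}\Big).$$
That is, $-U^i_{\xi\xi}\ge J_i>0$. Let $\bar b$ be the maximum of $b^+$ that appears in $\Gamma$. Lemmas \ref{lem-U} and \ref{lem-alg} give
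$$\theta_iU^i_t\le(\bar b+o(1))\,Q^{-p}J^p\,\theta_i^{1+\ka p}(\det A_i)^p .$$
Put $q:=(n-1)p$, so that $1+\ka p=\max\{1,q\}$. For $a_1,a_2\ge0$ we have
$$\sum_i\theta_i^{\max\{1,q\}}a_i^q\le(\theta_1a_1+\theta_2a_2)^q ,$$
because $s^q$ is superadditive if $q\ge1$ and concave if $q\le1$. We take $a_i=(\det A_i)^{1/(n-1)}$ and use Minkowski's determinant inequality. This yields
\begin{equation}\label{sides}
\theta_1U^1_t+\theta_2U^2_t\le(\bar b+o(1))\,Q^{-p}J^p(\det A)^p,\qquad A:=\theta_1A_1+\theta_2A_2 .
\end{equation}

\smallskip
{\it Step 3: variation of the point.} The equation $\Phi_{x_n}=0$ gives
$$\partial_nu-(\theta_1\xi_1+\theta_2\xi_2)=-\frac E\Theta\,\partial_nu .$$
Since $|\partial_nu|\le1$ and $1/\Theta\le\min\{\theta_1,\theta_2\}$, it follows that
$$\xi_1-\partial_nu\ge\theta_2(\ell-E),\qquad \partial_nu-\xi_2\ge\theta_1(\ell-E).$$
Let $\zeta:=\nabla h_1/h_1-\nabla h_2/h_2$. By \eqref{H}, $1/h_i=\Theta\theta_i/(w_iH)$, and therefore
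\begin{equation}\label{zeta}
|\zeta_n|\ge(\ell-E)\Big(\frac{\theta_2}{h_1}+\frac{\theta_1}{h_2}\Big)=(\ell-E)\,\frac{\Theta\theta_1\theta_2}{Hw_1w_2}>0 .
\end{equation}
The inequality $D^2_x\Phi\ge0$, divided by $\Theta$, reads
$$\Big(1+\frac E\Theta\Big)D^2u\ \ge\ M\oplus0+\frac{Hw_1w_2}{(2+\ka)\Theta}\,\zeta\otimes\zeta,\qquad M:=A+\frac{\tau E}{2\Theta}\,I .$$
The right side is positive definite, so $D^2u>0$. By \eqref{det}, \eqref{zeta} and \eqref{small},
$$\det D^2u\ge\Big(1+\frac E\Theta\Big)^{-n}\Big(1-\frac E\ell\Big)^2J\det M\ge(1-\rho)^{1/p}J\det M .$$
Let $\underline b$ be the value of $b^-$ that appears in $\Gamma$. The supersolution inequality gives
\begin{equation}\label{middle}
u_t\ge(\underline b-o(1))(1-\rho)\,J^p(\det M)^p>0 .
\end{equation}

\smallskip
{\it Step 4: variation of the time.} The equation $\Phi_t=0$ reads
$$(\Theta+E)u_t-H_1U^1_t-H_2U^2_t=H\frac{g'}g .$$
We discard the positive term $Eu_t$ and insert \eqref{sides} and \eqref{middle}:
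\begin{equation}\label{comb}
J^p\Big[(\underline b-o(1))(1-\rho)(\det M)^p-(\bar b+o(1))Q^{-p}(\det A)^p\Big]\le\frac H\Theta\,\frac{g'}g .
\end{equation}
We have $\det M\ge\det A$ and $(\det M)^p\ge(\tau E/2\Theta)^q$. So, for small $\nu$, the bracket is at least $\frac12\Gamma(\tau E/2\Theta)^q$. With the lower bound for $J$ in Lemma \ref{lem-alg} we obtain
$$\Gamma\,\ell^{2p}\,\Theta^{1+\ka p-q}E^q\le CH^{1+p}\,\frac{g'}g .$$
Now $\Theta\ge1$, $1+\ka p\ge q$, $H\le E$ and $1+p-q=1-(n-2)p$. Letting $\nu\to0$ gives \eqref{keyineq} at $P_0$, and in particular $g'>0$ there.

If $q=1$, Minkowski's inequality gives $(\det M)^p\ge(\det A)^p+\tau E/2\Theta$. Since $\Gamma>0$, the bracket in \eqref{comb} is then at least $\frac\la2\cdot\frac{\tau E}{2\Theta}$. The same computation proves the last assertion.
\end{proof}

\section{$C^{1,\al}$ regularity I: measurable coefficients}

In this section $b^-=\la$ and $b^+=\La$. For $0<\al<1$ we take
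\begin{equation}\label{power}
\psi(\ell)=\ell^m,\qquad m=1+\frac1\al,\qquad\mbox{so that}\quad\mu=1+\ka-\frac{2+\ka}m\ge0 .
\end{equation}
Then \eqref{psi} holds, and the quantity in \eqref{Q} is a constant, which we denote by $Q_\al$. We call $\al$ {\it admissible} if $Q_\al^p>\La/\la$.

The first theorem is the smoothing estimate. The second holds for all $p$, and shows that the loss of exponent in \cite[Theorems 7.1 and 8.3]{DS} does not occur along lines when the exponent is admissible.

\begin{thm}\label{thm-meas}
Let $u$ be a solution of \eqref{pma} satisfying \eqref{hyp}, with $p<\frac1{n-2}$ and $T\le1$. Then \eqref{est} holds for every admissible $\al\le\al_p$.
\end{thm}

\begin{thm}\label{thm-prop}
Let $u$ be a solution of \eqref{pma} satisfying \eqref{hyp}, with $p>0$. Let $\al$ be admissible, $e$ a unit vector, and $N\ge1$. Assume that $\partial_eu(\cdot,0)$ exists in $\{u(\cdot,0)<0\}$, and that in this set
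$$|\partial_eu(x,0)-\partial_eu(y,0)|\le N|x-y|^\al\qquad\mbox{whenever }x-y\in\R e .$$
Then, for all $t\in[0,T]$,
$$|\partial_eu(x,t)-\partial_eu(y,t)|\le CN|x-y|^\al\qquad\mbox{whenever }x,y\in S_\tau(t),\ x-y\in\R e,$$
with $C=C(n,p,\la,\La,L,\tau,\al)$. If the hypothesis holds for all $e$, then $\nabla u(\cdot,t)$ has $C^\al$ seminorm at most $CN$ on $S_\tau(t)$.
\end{thm}

Part a) of Theorem \ref{main} and the measurable case of part b) follow from Theorem \ref{thm-meas} and the next lemma. For the particular value of $\al$ in part a), note that $(2+\ka)8^{\ka/2}<9$ when $\ka\le1$.

\begin{lem}\label{lem-adm}
a) Every $\al>0$ that satisfies \eqref{cond} is admissible.

b) If $\frac1{n-1}<p<\frac1{n-2}$, then $Q_{\al_p}>e^{\ka/4}$. Hence $\al_p$ is admissible when $\La/\la\le e^{((n-1)p-1)/4}$.
\end{lem}

\begin{proof}
Condition \eqref{cond} says that $m^2(2+\ka)^{-2}8^{-\ka}>(\La/\la)^{1/p}$. This forces $\al<1$ and proves a).

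In b) we have $0<\ka<1$ and $m=\frac2{1-\ka}$. Therefore
$$\frac m{2+\ka}=\Big(1-\frac{\ka+\ka^2}2\Big)^{-1},\qquad\mu=\frac{\ka(3+\ka)}2\ge\frac32\ka .$$
We use $-\log(1-s)\ge s$, $\log(1+s)\ge s-s^2/2$ and $\log8<2.1$ to find
$$\log Q_{\al_p}\ge\ka+\ka^2-\ka\log8+\frac32\ka-\frac98\ka^2\ge\ka\Big(\frac52-\log8-\frac18\Big)>\frac\ka4 .$$
Finally, $p\ka=(n-1)p-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-meas}]
Take $\psi$ as in \eqref{power}, and
\begin{equation}\label{g}
g(t)=t^\sigma(1-t/T)^\delta,\qquad\mbox{so that}\qquad g^{1/\sigma}\,\frac{g'}g\le\sigma .
\end{equation}
We claim that $W\le C$, with $C$ independent of $\delta$. Suppose that $\max W=1/\eps$ with $\eps>0$ small. The maximum is not attained at $t=0$ or $t=T$, where $g$ vanishes. Since $\al$ is admissible,
$$\Gamma\ge\la(1-C\eps)-\La Q_\al^{-p}\ge c>0 .$$
Proposition \ref{key} and \eqref{g} give
\begin{equation}\label{last}
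\ell^{2p}\le C\eps^{1/\sigma}\ell^{m/\sigma}\qquad\mbox{for some }\ell\in(0,4].
\end{equation}
If $\ka>0$, then $2p\sigma=1+1/\al_p$. If $\ka=0$, then $2p\sigma\le2$. In both cases $\al\le\al_p$ implies $m/\sigma\ge2p$. So \eqref{last} bounds $\eps$ from below, and the claim is proved.

Now let $\delta\to0$. Since $H\le4\max\{h_1,h_2\}$ and $\eta\ge\tau/2$ on $S_\tau(t)$, we obtain \eqref{angle} with $N=Ct^{-\sigma}$; the time $t=T$ is included by continuity. The direction $e_n$ is arbitrary, so Lemma \ref{lem-reg} gives \eqref{est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-prop}]
Let $e=e_n$. Take $\psi$ as in \eqref{power}, and $g(t)=(1-t/T)^\delta$.

We first bound $W$ at $t=0$. If $\eta>0$, then $u(\cdot,0)<0$ in $B_{\tau/4}(x)$. One of the two slopes satisfies $|\xi_i-\partial_nu(x,0)|\ge\ell/2$. Choose $s$ with the sign of $\xi_i-\partial_nu(x,0)$ and with $|s|=\frac\tau8(\ell/4N)^{1/\al}$. Then $|s|\le\tau/8$ and
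$$h_i\ge u(x,0)+\xi_is-u(x+se_n,0)\ge\frac\ell2|s|-N|s|^{1+\al}\ge\frac\ell4|s|=cN^{-1/\al}\ell^m .$$
Hence $W\le CN^{1/\al}$ at $t=0$.

Suppose that $\max W$ exceeds both this bound and a large constant. Then the maximum is attained only at times $0<t<T$, and $\Gamma>0$ as in the previous proof. Proposition \ref{key} gives $g'(t)>0$, which is false. So $W\le CN^{1/\al}$ in $\mathcal D$. We let $\delta\to0$ and apply Lemma \ref{lem-reg}.
\end{proof}

We close the section with the elliptic case. The existence of some exponent is Caffarelli's theorem \cite{C}; see \cite{FM} for an earlier quantitative proof.

\begin{cor}\label{cor-ell}
Let $\Omega$ be a bounded convex domain. Let $w\in C(\overline\Omega)$ be a convex viscosity solution of $\la\le\det D^2w\le\La$ with $w=0$ on $\partial\Omega$. Then $w\in C^{1,\al}_{loc}(\Omega)$ for every
$$0<\al<\frac1{2\sqrt{\La/\la}-1}.$$
\end{cor}

\begin{proof}
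Take $p=\frac1{n-1}$, so that $\ka=0$. The function $w(x)+t$ solves \eqref{pma} with coefficient bounds $\La^{-p}$ and $\la^{-p}$. Condition \eqref{cond} becomes $1+1/\al>2\sqrt{\La/\la}$. We apply Theorem \ref{thm-meas} in the sections $\{w<-a\}$, $a>0$, which exhaust $\Omega$.
\end{proof}

\section{$C^{1,\al}$ regularity II: continuous coefficients}

It remains to reach the exponent $\al_p$ with no restriction on $\La/\la$. To include the flow by $K^p$, we allow the continuity of $b$ to degenerate at the initial time. We assume that $b$ is continuous in $\{u<0,\ 0<t<T\}$ and that, in this set,
\begin{equation}\label{modb}
|b(x,t)-b(y,t)|\le\omega_b\big(|x-y|/t^\sigma\big)
\end{equation}
for a nondecreasing function $\omega_b$ with $\omega_b(0^+)=0$. Since $t\le1$, the following result completes the proof of Theorem \ref{main}.

\begin{thm}\label{thm-cont}
Let $u$ satisfy \eqref{hyp} and solve \eqref{pma} in $\{u<0\}$, with $p<\frac1{n-2}$, $T\le1$ and $b$ as above. If $p\le\frac1{n-1}$, assume in addition that $\omega_b(r)\le Cr^\beta$ for some $\beta>0$. Then \eqref{est} holds with $\al=\al_p$.
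\end{thm}

\begin{proof}
We use $b^\pm=b$ and the function $g$ in \eqref{g}. As in the proof of Theorem \ref{thm-meas}, it suffices to show, for some $\psi\ge\ell^{1+1/\al_p}$, that $\max W=1/\eps$ is impossible when $\eps$ is below a constant independent of $\delta$. Since $\rho\le C_1\eps\ell t^\sigma$, assumption \eqref{modb} gives
\begin{equation}\label{gap}
\Gamma\ge\la(1-Q^{-p})-\La C_1\eps\ell-\omega_b(C_1\eps\ell).
\end{equation}

Let $p>\frac1{n-1}$, and take $\psi$ as in \eqref{power} with $\al=\al_p$. By Lemma \ref{lem-adm}, $Q$ is a constant larger than $1$. So $\Gamma\ge c>0$ for small $\eps$, and \eqref{last} holds. As $m/\sigma=2p$, this bounds $\eps$ from below.

Let $p\le\frac1{n-1}$, so that $\ka=0$. Since $b$ is bounded, we may decrease $\beta$. We arrange that $\beta\le1$, and also that $\beta\le2-2(n-1)p$ if $p<\frac1{n-1}$. Take $\psi=\chi^2$ with $\chi=\ell+\ell^{1+\beta}$. Then
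$$\mu=\frac{\chi\chi''}{(\chi')^2}\ge0,\qquad m=2+\frac{2\beta\ell^\beta}{1+\ell^\beta},\qquad Q=\frac{m^2}4\ge1+c\,\ell^\beta ,$$
and \eqref{psi} holds. By \eqref{gap}, for small $\eps$,
$$\Gamma\ge c\,\ell^\beta-C(\eps\ell)^\beta\ge\frac c2\,\ell^\beta>0 .$$
If $p<\frac1{n-1}$, Proposition \ref{key} gives $\ell^{2p+\beta}\le C\eps^{1/\sigma}\ell^{2/\sigma}$, and $2/\sigma\ge2p+\beta$ by the choice of $\beta$. If $p=\frac1{n-1}$, its last assertion gives $\ell^{2p}\le C\eps^{1/\sigma}\ell^{2/\sigma}$, and $2/\sigma=2p$. In both cases $\eps$ is bounded from below.
\end{proof}

Our last result concerns equation \eqref{gcf}. By a closed convex solution of the flow by $K^p$ we mean a shrinking family of convex bodies with nonempty interior, continuous in $t\in[0,T]$, whose boundaries $\Sigma_t$ solve the flow equation in the viscosity sense in every local representation as a graph.

\begin{cor}\label{cor-gcf}
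Let $0<p<\frac1{n-2}$.

a) Let $G$ be smooth and positive. Every solution of \eqref{gcf} that satisfies \eqref{hyp}, with $T\le1$, satisfies \eqref{est} with $\al=\al_p$ and $C=C(n,p,G,L,\tau)$.

b) If $\Sigma_t$ is a closed convex solution of the flow by $K^p$, then $\Sigma_t$ is of class $C^{1,\al_p}$ for every $t\in(0,T]$.
\end{cor}

\begin{proof}
a) In $\{u<0\}$, test functions have $|\nabla\varphi|\le L$ at the touching point. So $u$ solves \eqref{pma} there, with $\la$ and $\La$ depending on $G$ and $L$. By Theorem \ref{thm-meas}, estimate \eqref{est} holds in $S_{\tau/2}(t)$ with some exponent $\beta>0$. In $\{u<-\tau/2,\ t>0\}$ the function $u$ is continuous, and convex and differentiable in $x$. Hence $\nabla u$ is jointly continuous there. The coefficient $b:=G(\nabla u)$ is thus continuous in this set, and it satisfies \eqref{modb} with $\omega_b(r)=Cr^\beta$. Now apply Theorem \ref{thm-cont} to $u+\tau/2$.

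b) Fix $t>0$, and let $P$ be an extreme point of the body. Choose the vertical axis to point from $P$ to an interior point, so that $\Sigma_t$ is a Lipschitz graph near $P$. Since $P$ is extreme, a hyperplane strictly separates it from the part of the body outside any given neighborhood of $P$. So $P$ lies over a compactly included section, and by a) it has a unique supporting plane.

If some point of $\Sigma_t$ had two supporting planes, their common contact set would contain an extreme point of the body. We have just excluded this, so $\Sigma_t$ is $C^1$.

Now fix any point of $\Sigma_t$, and write the lower part of $\Sigma_t$ as a graph over the tangent plane at that point. The contact set with this plane lies in the interior of the projection of the body, since otherwise one of its points would also have a vertical supporting plane. Hence the sections of small height above this plane are compactly included in the domain, and a) applies.
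\end{proof}

\begin{thebibliography}{HWZ2}

\bibitem[An1]{An1} B. Andrews, \emph{Gauss curvature flow: the fate of the rolling stones}, Invent. Math. 138 (1999), 151--161.

\bibitem[An2]{An2} B. Andrews, \emph{Motion of hypersurfaces by Gauss curvature}, Pacific J. Math. 195 (2000), 1--34.

\bibitem[C]{C} L. Caffarelli, \emph{Some regularity properties of solutions of Monge Amp\`ere equation}, Comm. Pure Appl. Math. 44 (1991), 965--969.

\bibitem[CIL]{CIL} M. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem[DH]{DH} P. Daskalopoulos and R. Hamilton, \emph{The free boundary in the Gauss curvature flow with flat sides}, J. Reine Angew. Math. 510 (1999), 187--227.

\bibitem[DL]{DL} P. Daskalopoulos and K.-A. Lee, \emph{Worn stones with flat sides: all time regularity of the interface}, Invent. Math. 156 (2004), 445--493.

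\bibitem[DS]{DS} P. Daskalopoulos and O. Savin, \emph{$C^{1,\alpha}$ regularity of solutions to parabolic Monge-Amp\`ere equations}, Amer. J. Math. 134 (2012), 1051--1087. Numbering as in arXiv:0905.1685.

\bibitem[F]{F} W. Firey, \emph{Shapes of worn stones}, Mathematika 21 (1974), 1--11.

\bibitem[FM]{FM} L. Forzani and D. Maldonado, \emph{Properties of the solutions to the Monge-Amp\`ere equation}, Nonlinear Anal. 57 (2004), 815--829.

\bibitem[H]{H} R. Hamilton, \emph{Worn stones with flat sides}, in: A tribute to Ilya Bakelman, Discourses Math. Appl. 3 (1994), 69--78.

\bibitem[HWZ1]{HWZ1} G. Huang, X.-J. Wang and Y. Zhou, \emph{Long time regularity of the $p$-Gauss curvature flow with flat side}, arXiv:2403.12292.

\bibitem[HWZ2]{HWZ2} G. Huang, X.-J. Wang and Y. Zhou, \emph{Regularity of the $p$-Gauss curvature flow with flat side}, arXiv:2407.05663.

\bibitem[HLT]{HLT} J.-Y. Hung, J. Liu and N. Trudinger, \emph{A new approach to interior estimates for fully nonlinear elliptic equations}, arXiv:2610.15457.

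\bibitem[IL]{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem[KLR]{KLR} L. Kim, K.-A. Lee and E. Rhee, \emph{$\alpha$-Gauss curvature flows with flat sides}, J. Differential Equations 254 (2013), 1172--1192.

\bibitem[K]{K} A. Kolesnikov, \emph{Global H\"older estimates for optimal transportation}, Math. Notes 88 (2010), 678--695.

\bibitem[P]{P} A. V. Pogorelov, \emph{The Minkowski multidimensional problem}, Winston, Washington, 1978.

\bibitem[T]{T} K. Tso, \emph{Deforming a hypersurface by its Gauss-Kronecker curvature}, Comm. Pure Appl. Math. 38 (1985), 867--882.

\bibitem[W]{W} X.-J. Wang, \emph{Some counterexamples to the regularity of Monge-Amp\`ere equations}, Proc. Amer. Math. Soc. 123 (1995), 841--845.

\end{thebibliography}

\end{document}
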